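\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\Mm}{M_\mathrm{min}}
\newcommand{\RS}{R_\mathrm{S}}

\title{Dispersive Bounds on Large Extra Dimensions with a Generalized Uncertainty Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Generalized Uncertainty Principle (GUP) can push the threshold for black hole formation above the energy of the LHC, where direct searches have no sensitivity. We show that such black holes still affect the production of photon pairs. Given the black disk model, a dispersion relation, and Einstein gravity at distances above the minimum length, unitarity yields a lower bound on the diphoton amplitude that is independent of how black holes decay. For GUP parameter $\alpha=1$ and four to seven extra dimensions, CMS diphoton data then exclude minimum black hole masses below 14.4--15.3 TeV. Direct searches reach at most 11.4 TeV. For six extra dimensions and $\alpha=1$, the reduced Planck scale must exceed 8.4 TeV, compared with 5.9 TeV from monojet events and at most 6.4 TeV from direct searches.
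\end{abstract}

\section{Introduction}

In models with $n$ Large Extra Dimensions (LEDs) \cite{add,aadd}, gravity may become strong at a few TeV, and particle collisions above this energy may create black holes (BHs) \cite{gt,dl}. Quantum gravity is also expected to supply a minimum length $l_m$, often described by a Generalized Uncertainty Principle (GUP) \cite{review}. A BH cannot be smaller than $l_m$, so the GUP raises the mass $\Mm$ of the lightest BH that can form. The increase can be large enough to prevent BH production at the Large Hadron Collider (LHC) altogether \cite{cdm,cd,ali}. It is natural to ask whether BH formation can be constrained even in this case.

The mass and the Schwarzschild radius of a BH in $n+4$ dimensions are related by
\begin{equation}\label{rs}
M=k_n\,(M_*\RS)^{n+1}M_*,\qquad k_n=\frac{(n+2)\,\pi^{(n+1)/2}}{8\,\Gamma\!\left(\frac{n+3}{2}\right)},
\end{equation}
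where the fundamental Planck scale $M_*$ is defined through Newton's constant, $G_D=M_*^{-n-2}$. For $n=4,5,6,7$ one has $k_n=3.948$, 4.522, 4.725, 4.566. In the black disk model, every collision with center of mass energy $\sqrt s>\Mm$ and impact parameter below $\RS(\sqrt s)$ makes a BH, and the cross section is $\pi\RS^2$. Experiments quote their limits in terms of the reduced Planck scale
\begin{equation}
M_D=\left[\frac{(2\pi)^n}{8\pi}\right]^{\frac{1}{n+2}}M_* .
\end{equation}

Cavagli\`a, Harms and Hou \cite{chh} simulated this model in the presence of the GUP and compared it with 8 TeV data from the CMS Collaboration. For $n=4$ and $\Mm=3M_*$ they found $M_*\gtrsim1.9$ TeV. Their limits on $\Mm$ are close to those without the GUP, which are 5.2--6.5 TeV for BHs that decay completely and 2.2--3.4 TeV for BHs that leave an invisible remnant \cite{hhc}.

The experimental limits have since improved. With 138 fb$^{-1}$ at 13 TeV, CMS excludes $\Mm$ below 8.4--11.4 TeV, depending on the model, for $M_D\le 9$ TeV \cite{cmsbh}. ATLAS excludes quantum BH thresholds up to 9.4 TeV \cite{atlasqbh}. Monojet searches require $M_D>7.1$, 6.4, 5.9 TeV for $n=4,5,6$ \cite{atlasmono} and $M_D>5.2$ TeV for $n=7$ \cite{cmsmono}. Virtual graviton exchange is also tightly constrained. However, the sum over Kaluza-Klein (KK) gravitons diverges, and the inferred bound on $M_*$ depends on a chosen cutoff \cite{grw,fggls} or minimum-length regulator \cite{bmrs}.

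In this work, we replace the cutoff by an inequality. The probability of BH formation at all energies, including those the LHC cannot reach, contributes with a definite sign to the amplitudes for $q\bar q\to\gamma\gamma$ and $gg\to\gamma\gamma$. Unknown short-distance physics can only add to it. The method combines several known ideas: dispersive limits on cross sections at inaccessible energies \cite{gw}, positivity \cite{martin,adams} and its application to diphoton production \cite{gwz}, and gravitational sum rules in impact parameter space \cite{cmrs,hz}. To our knowledge, they have not been used before to bound $M_*$ or $\Mm$.

Section \ref{sec-gup} describes how the GUP enters the calculation, and Section \ref{sec-disp} derives the inequality. The bounds are given in Section \ref{sec-results}, and Section \ref{sec-final} discusses their scope. All numbers follow from closed formulas and published limits. No events were simulated.

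\section{Generalized Uncertainty Principle}\label{sec-gup}

We use the GUP of Refs.~\cite{cdm,cd,chh}. In units $\hbar=c=1$ it reads
\begin{equation}
\Delta x\gtrsim\frac{1}{\Delta p}+\frac{\alpha^2}{M_*^2}\,\Delta p ,
\end{equation}
with $\alpha$ of order one. The right-hand side has the minimum $l_m=2\alpha/M_*$. By Eq.~(\ref{rs}), a BH of diameter $l_m$ has mass $k_n\alpha^{n+1}M_*$. The threshold for BH formation is taken to be
\begin{equation}\label{X}
X\equiv\frac{\Mm}{M_*}=\texttt{XMIN}\times\max\{1,\;k_n\alpha^{n+1}\},\qquad \texttt{XMIN}\ge1 .
\end{equation}
This convention matches the results of Ref.~\cite{chh}. For $n=4$ and $\texttt{XMIN}=3$, their limits $M_*\gtrsim1.9$ TeV at $\alpha=0.7$ and $M_*\gtrsim0.8$ TeV at $\alpha=0.9$ correspond to nearly the same threshold, 5.7 and 5.6 TeV.

It is convenient to introduce the radius of the lightest BH in Planck units and its diameter,
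\begin{equation}\label{beta}
\beta=M_*\RS(\Mm)=\left(\frac{X}{k_n}\right)^{\frac{1}{n+1}},\qquad b_0=\frac{2\beta}{M_*}\ \ge\ l_m .
\end{equation}
If the GUP alone sets the threshold, then $\beta=\alpha$. Our results depend on $\alpha$ and \texttt{XMIN} only through $X$.

As in Ref.~\cite{chh}, the GUP is assumed to leave the kinematics of Standard Model (SM) particles unchanged. It does change the temperature of a BH, its decay multiplicity and the end point of its evaporation. None of these quantities will be needed.

\section{Dispersion Relation}\label{sec-disp}

Consider the helicity-preserving process $\gamma a\to\gamma a$, where $a$ is a massless quark or a gluon, with $s+t+u=0$. Let $\lambda$ be the modulus of the difference of the two helicities. It equals $1/2$ or $3/2$ for a quark and 0 or 2 for a gluon, and the crossing $s\leftrightarrow u$ sends $\lambda$ to $2-\lambda$. After the helicity factor is extracted, the amplitude is
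\begin{equation}\label{amp}
\mathcal A=s^{2-\lambda}(-u)^{\lambda}\,\big[h+f(s,t)\big],\qquad h=\frac{2e^2Q_a^2}{su}.
\end{equation}
The term $h$ is the SM Born amplitude, whose sign is fixed by the forward Thomson value $\mathcal A=-2e^2Q_a^2$. The function $f$ is the gravitational amplitude at zeroth order in the SM couplings. For example, a graviton of mass $\mu$ and coupling $1/\Lambda$ contributes $1/[\Lambda^2(\mu^2-t)]$ to $f$ for every $a$ and $\lambda$.

The same function describes $a\bar a\to\gamma\gamma$ at diphoton mass $m$ when $t=m^2$ and $s,u<0$. In that region $h\ge0$. The other helicity amplitudes vanish at tree level in the SM and can only increase the rate.

Let $S_J(s)$, with $J=\lambda,\lambda+1,\dots$, be the elastic $S$-matrix elements of $\gamma a$ scattering. Unitarity requires $|S_J|\le1$. The wave $J$ has impact parameter $b=(2J+1)/\sqrt s$. We make three assumptions.

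\begin{itemize}
\item[(A)] The amplitude has the usual analyticity and crossing properties, and $f\to0$ as $|s|\to\infty$ at fixed $t\le0$.

\item[(B)] The black disk model holds for photon-parton collisions, as it does for parton-parton collisions. For $\sqrt s>\Mm$, BH formation absorbs the lowest waves completely, and at most one further wave partially, up to the cross section $\pi\RS^2$:
\begin{equation}\label{disk}
\sum_J(2J+1)\big(1-|S_J|^2\big)=\ell^2,\qquad \ell^2\equiv\frac{s\RS^2}{4}.
\end{equation}

\item[(C)] Outside the disk, waves with $b>b_0$ are described by Einstein gravity. We evaluate them in the leading eikonal approximation \cite{emr,grw2},
\begin{equation}\label{eik}
S_J=e^{i s g(b)},\qquad g(b)=\frac{\Gamma(n/2)}{\pi^{n/2}M_*^{n+2}\,b^{n}} .
\end{equation}
\end{itemize}

Assumption (A) is the standard hypothesis of gravitational positivity bounds \cite{cmrs,hz}. It is consistent with Eq.~(\ref{eik}), which gives a total cross section proportional to $s^{2/n}$ and hence $f\sim s^{2/n-1}$. Assumption (C) concerns only distances above $l_m$. The remaining waves may be modified by quantum gravity in any way that respects unitarity.

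The partial wave expansion and (A) give, for $t\le0$,
\begin{equation}\label{dr}
\begin{split}
f={}&8\int_0^\infty\frac{\ud s'}{s'^2\,(s'-s)}\sum_J(2J+1)\big[1-\mathrm{Re}\,S_J(s')\big]\,P^{(0,2\lambda)}_{J-\lambda}\Big(1+\frac{2t}{s'}\Big)\\
&+\ (s\to u,\ \lambda\to2-\lambda).
\end{split}
\end{equation}
There is no subtraction constant, because the helicity factor in Eq.~(\ref{amp}) already carries two powers of $s$. This is the reason for choosing photons. The Jacobi polynomials are
\begin{equation}\label{jac}
P^{(0,2\lambda)}_{J-\lambda}\Big(1+\frac{2t}{s'}\Big)=\sum_{j=0}^{J-\lambda}\frac{(t/s')^j}{j!^2}\prod_{i=0}^{j-1}(J-\lambda-i)(J+\lambda+1+i).
\end{equation}
Each factor in the product lies between 0 and $(J+\frac12)^2$. The polynomial is therefore at least 1 for $t\ge0$, and its modulus is at most $e^{b\sqrt{|t|}}$ for complex $t$.

Let $s_0$ be the value of $s'$ at which $\RS=b_0$. We divide the terms of Eq.~(\ref{dr}) into three disjoint classes. The \emph{disk} terms are the waves absorbed according to (B) for $\Mm^2<s'<s_0$. All other terms are called \emph{near} if $b\le b_0$ and \emph{far} if $b>b_0$.

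By the bound on Eq.~(\ref{jac}), the near sum converges for all complex $t$ and can be continued term by term to the diphoton region. There every term is real and non-negative. Dropping the near terms thus lowers $\mathrm{Re}\,f$ and leaves $\mathrm{Im}\,f$ unchanged.

The disk terms involve finitely many $J$ and are continued in the same way. They satisfy
\begin{equation}\label{shadow}
\sum_J(2J+1)(1-\mathrm{Re}\,S_J)\ge\frac{w\,\ell^2}{2},\qquad
w=\begin{cases}1,&\ell^2<5,\\ 3/2,&\ell^2\ge5.\end{cases}
\end{equation}
The first case follows from $1-|S_J|\ge\frac12(1-|S_J|^2)$. In the second case $\ell^2\ge2\lambda+1$, so at least one wave is completely absorbed. Let $F$ be the sum of $2J+1$ over the completely absorbed waves, and let the next wave have angular momentum $J'$ and $|S_{J'}|=z$. Since $J'\ge1$, we have $F\ge2J'-1\ge(2J'+1)/3$. Hence
\begin{equation}
4\sum_J(2J+1)(1-|S_J|)-3\ell^2=F+(2J'+1)(1-4z+3z^2)\ge F-\frac{2J'+1}{3}\ge0 ,
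\end{equation}
which proves Eq.~(\ref{shadow}).

In the diphoton region, convexity gives $(s'-s)^{-1}+(s'-u)^{-1}\ge2/(s'+t/2)$. Therefore
\begin{equation}\label{fdisk0}
f_\mathrm{disk}\ge\int_{\Mm^2}^{s_0}\ud s'\,\frac{2w\RS^2}{s'^2}\,\frac{1}{1+t/2s'} .
\end{equation}
By Eq.~(\ref{rs}), $\int_{s}^\infty\ud s'\,\RS^2/s'^2=\frac{n+1}{n}\RS^2/s$, which scales as $\RS^{-2n}$, or equivalently as $(\ell^2)^{-n/(n+2)}$. At threshold $\ell^2=\beta^2X^2/4$. The integral (\ref{fdisk0}) at $t=0$ thus equals $c_b/M_*^4$, where
\begin{equation}\label{cb}
c_b=\frac{2(n+1)}{n}\,\frac{\beta^2}{X^2}\left[1+\frac12\min\left\{1,\Big(\frac{\beta^2X^2}{20}\Big)^{\frac{n}{n+2}}\right\}-\frac{3}{2}\,4^{-n}\right].
\end{equation}
Since $w$ is non-decreasing, the average of $\Mm^2/s'$ with weight $w\RS^2/s'^2$ is at most $n/[(2n+1)(1-4^{-n})]<1/2$. Jensen's inequality then gives
\begin{equation}\label{fdisk}
M_*^4\,f_\mathrm{disk}\ge\frac{c_b}{1+t/4\Mm^2}.
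\end{equation}

The far terms are dominated by $s'\sim1/g(b)$. For $\beta=1$ and $b=b_0$ this means $\sqrt{s'}\simeq13M_*$ and $J\simeq12$ if $n=4$, and $\sqrt{s'}\simeq31M_*$ and $J\simeq31$ if $n=6$. The parameter $(\RS/b)^{2n+2}$ that controls classical corrections to Eq.~(\ref{eik}) is then at most 1\%. For the lowest threshold considered below, $X=1$ and $n=4$, it is 5\% and $J\simeq5$. Absorption of the far waves begins only when $s'g\gg1$, where it replaces $1-\cos s'g$ by its mean value.

At leading eikonal order, the sum over $J$ becomes an integral over $b$, the polynomial becomes the Bessel function $J_0(b\sqrt{-t})$, and $s$ and $u$ are negligible compared with $s'$. Using $\int_0^\infty\ud s'\,(1-\cos s'g)/s'^2=\pi g/2$, we find
\begin{equation}
f_\mathrm{far}=4\pi\int_{b_0}^\infty b\,\ud b\;g(b)\,J_0(b\sqrt{-t}).
\end{equation}
This is the known reconstruction of graviton exchange from the eikonal \cite{hz}, restricted to $b>b_0$. Define
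\begin{equation}\label{ce}
\nu=\frac n2-1,\qquad y=\frac{b_0^2\,t}{4}=\frac{\beta^2t}{M_*^2},\qquad c_e=\frac{2\,\Gamma(\nu)}{(4\pi\beta^2)^\nu}.
\end{equation}
Writing the integral as the Mellin transform of $J_0$ minus the part with $b<b_0$, both continued in $\nu$, gives
\begin{equation}\label{ffar}
M_*^4\,f_\mathrm{far}=c_e\left[\sum_{j=0}^\infty\frac{\nu}{\nu-j}\,\frac{y^j}{j!^2}+\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,(-y-i0)^\nu\right].
\end{equation}
Let $L_n(y)$ be the real part of the bracket for $y>0$. For odd $n$ it is the power series. For even $n$ the two poles cancel, and the term $j=\nu$ of the series is replaced by $\nu y^\nu[2\psi(\nu+1)-\ln y]/\nu!^2$. In particular,
\begin{align}
L_4&=1+y\,(2-2\gamma_E-\ln y)-\frac{y^2}{4}-\frac{y^3}{72}-\frac{y^4}{1728}-\cdots,\\
L_6&=1+2y+\frac{y^2}{2}\,(3-2\gamma_E-\ln y)-\frac{y^3}{18}-\frac{y^4}{576}-\cdots .
\end{align}

Adding the three classes gives the main inequality. For each parton and each $\lambda$, at all angles in diphoton production,
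\begin{align}
M_*^4\,\mathrm{Re}\,f&\ \ge\ r(y)\equiv\frac{c_b}{1+y/(4\beta^2X^2)}+c_eL_n(y),\label{re}\\
M_*^4\,\mathrm{Im}\,f&\ =\ I(y)\equiv\frac{\pi c_e\,y^\nu}{\Gamma(\nu)\Gamma(\nu+1)} .\label{im}
\end{align}
Equation (\ref{im}) provides a check. The dependence on $\beta$ cancels and leaves
\begin{equation}\label{imkk}
\mathrm{Im}\,f=\frac{\pi^{n/2+1}}{\Gamma(n/2)}\,\frac{m^{n-2}}{M_D^{n+2}},
\end{equation}
which is the known contribution of on-shell KK gravitons \cite{grw}. This also shows that using (C) at diphoton mass $m$ presupposes that KK gravitons of mass $m$ have their standard couplings. The monojet limits rest on the same premise.

\section{Lower Bounds on $M_*$ and $\Mm$ from Diphoton Data}\label{sec-results}

The CMS Collaboration has searched for nonresonant photon pairs in 138 fb$^{-1}$ at 13 TeV \cite{cmsgg}. Its benchmark signal, in the convention of Ref.~\cite{grw}, is the constant $f=4\pi/\Lambda_T^4$ for $m<\Lambda_T$, interfering constructively with the SM. The 95\% CL limit is $\Lambda_T>9.3$ TeV. As is usual in reinterpretations, we regard a model as excluded if its rate is at least that of the excluded benchmark at every accepted mass and angle.

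The CMS selection requires one photon with $|\eta|<1.44$ and the other with $|\eta|<2.5$. Thus $su=m^4/[4\cosh^2(\Delta\eta/2)]>m^4/53.5$. With $e^2\le0.105$ and $Q_a^2\le4/9$,
\begin{equation}\label{H}
0\le M_*^4\,h\le H(y)\equiv\frac{5\beta^4}{y^2}.
\end{equation}
In the Appendix we use Eqs.~(\ref{re}), (\ref{im}) and (\ref{H}) to show that
\begin{equation}\label{dom}
|h+f|\ge h+\frac{C}{M_*^4}
\end{equation}
throughout the acceptance, with the constants $C$ of Table \ref{tab-main}. In all rows except those with $X=1$, $C$ is simply $c_b+c_e$. Comparison with the CMS benchmark gives
\begin{equation}\label{bound}
M_*>9.3\ \mathrm{TeV}\times\left(\frac{C}{4\pi}\right)^{1/4},\qquad \Mm=XM_* .
\end{equation}

\begin{table}[!ht]
\centering
\small
\begin{tabular}{ccc|ccc|cc|cc}
\hline\hline
 & & & & & & \multicolumn{2}{c|}{This work} & \multicolumn{2}{c}{Other limits on $M_*$}\\
$n$ & $X$ & $\beta$ & $c_b$ & $c_e$ & $C$ & $M_*$ & $\Mm$ & Monojet & Direct\\
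\hline
4 & 1 & 0.760 & 1.503 & 0.2757 & 1.00 & 4.93 & 4.9 & 3.57 & 11.4\\
4 & 2.33 & 0.9 & 0.4384 & 0.1965 & 0.634 & 4.40 & 10.2 & 3.57 & 4.89\\
4 & 3 & 0.947 & 0.3153 & 0.1776 & 0.492 & \textbf{4.13} & 12.4 & 3.57 & 3.80\\
4 & 3.95 & 1 & 0.2274 & 0.1592 & 0.386 & \textbf{3.89} & 15.3 & 3.57 & 2.89\\
\hline
5 & 4.52 & 1 & 0.1759 & 0.0398 & 0.215 & \textbf{3.36} & 15.2 & 2.73 & 2.52\\
\hline
6 & 1 & 0.801 & 1.553 & 0.0308 & 0.81 & 4.68 & 4.6 & 2.22 & 11.4\\
6 & 2.26 & 0.9 & 0.4267 & 0.0193 & 0.446 & 4.03 & 9.1 & 2.22 & 5.04\\
6 & 3.30 & 0.95 & 0.2501 & 0.0155 & 0.265 & \textbf{3.54} & 11.6 & 2.22 & 3.46\\
6 & 4.72 & 1 & 0.1567 & 0.0127 & 0.169 & \textbf{3.16} & 14.9 & 2.22 & 2.41\\
6 & 9.21 & 1.1 & 0.0499 & 0.0087 & 0.0585 & \textbf{2.42} & 22.3 & 2.22 & 1.24\\
\hline
7 & 4.57 & 1 & 0.1644 & 0.0047 & 0.169 & \textbf{3.16} & 14.4 & 1.78 & 2.50\\
\hline
\end{tabular}
\caption{\small Lower limits at 95\% CL, in TeV. The limits of this work hold for any BH decay. The last column is $11.4\ \mathrm{TeV}/X$. It credits the direct search \cite{cmsbh} with its highest limit for every $n$ and $M_D$, so it overstates that search, and it applies only to visible decays. Bold entries exceed both of the last two columns.}
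\label{tab-main}
\end{table}

The benchmark of Ref.~\cite{chh} with $n=4$, $\texttt{XMIN}=3$ and $\alpha=0.7$ is the third row. The bound on $M_*$ rises from 1.9 TeV to 4.1 TeV, above both the present monojet limit and the most generous reading of the present direct search.

For $\alpha=1$ and $\texttt{XMIN}=1$, the excluded thresholds extend to 14.4--15.3 TeV. These exceed the collision energy, so a direct search at 13 or 13.6 TeV could not reach them with any luminosity. The corresponding limits on the reduced Planck scale are
\begin{equation}
M_D>7.7,\ 7.9,\ 8.4,\ 9.2\ \mathrm{TeV}\qquad(n=4,5,6,7;\ \alpha=1).
\end{equation}
For $n=6$ and 7, more than 90\% of $C$ comes from BH formation.

For $X\lesssim3$ and visible decays, direct searches should remain more sensitive than Eq.~(\ref{bound}). The situation is different for the invisible remnants of Refs.~\cite{chh,hhc}, which retain most of the collision energy. The remnant sample of Ref.~\cite{cmsbh} is generated with CHARYBDIS2, which treats the remnant differently \cite{chh}. For invisible remnants, every row of Table \ref{tab-main} improves on both the monojet limit and the earlier limit $\Mm\gtrsim2.2$--3.4 TeV.

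The comparison with CMS uses Eqs.~(\ref{re}) and (\ref{im}) up to $m=9.3$ TeV. At the upper end of this range, leading-order graviton exchange is no longer reliable. It is therefore useful to have a second bound, from independent data, that involves only $m\le4.5$ TeV.

The ATLAS Collaboration observed no diphoton event above 2.36 TeV in 139 fb$^{-1}$ \cite{atlasgg}. The expected number $N$ of events with $2.5<m/\mathrm{TeV}<4.5$ must thus be below 3.0 at 95\% CL. Let $\int\ud t\,W(t)|f|^2$ be the ATLAS yield of a universal amplitude $f(t)$, so that $W$ contains the parton luminosities and the efficiency. Since $h\ge0$,
\begin{equation}\label{count}
N\ge\frac{1}{M_*^{8}}\int\ud t\,W(t)\left[\max(r,0)^2+I^2\right].
\end{equation}

The function $W$ can be calibrated with the limits on Randall-Sundrum gravitons from the same analysis. Such a graviton, of mass $\mu$ and coupling parameter $\tilde k$, has $\Lambda=\mu/(3.83\,\tilde k)$ \cite{dhr} and tree-level width $\Gamma_G=283\mu^3/(960\pi\Lambda^2)$. In the narrow-width approximation its yield is
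\begin{equation}
\frac{\pi\,W(\mu^2)}{\Lambda^4\mu\,\Gamma_G}=\frac{492\,\tilde k^2}{\mu^6}\,W(\mu^2).
\end{equation}
ATLAS excludes $\mu$ up to 2.2, 3.9 and 4.5 TeV for $\tilde k=0.01$, 0.05 and 0.1. The CL$_s$ method cannot exclude a signal of fewer than 3.0 events, so $W\ge6900$, 8500 and 5060 TeV$^6$ at these three masses. We assume that $W$, essentially a power of $m$ times a smoothly falling luminosity, has no local minimum in this range. Then $W\ge6900$ TeV$^6$ from 2.5 to 3.9 TeV, and $W\ge5060$ TeV$^6$ from 3.9 to 4.5 TeV.

Take $n=6$, $\beta=1$ and $M_*=2.5$ TeV. The two intervals are $1<y<2.43$ and $2.43<y<3.24$. On both, $L_6\ge1+2y$, so that $r\ge0.169+0.0235\,y$, while $I=0.0199\,y^2$. The integrals of $r^2+I^2$ over $y$ are at least 0.069 and 0.066, and
\begin{equation}
N\ge\frac{6900\times0.069+5060\times0.066}{2.5^6}=3.3 .
\end{equation}
Hence $M_*>2.5$ TeV and $\Mm>11.8$ TeV. This is weaker than Eq.~(\ref{bound}), since it discards the interference and much of the spectrum. It still exceeds both earlier limits in Table \ref{tab-main}.

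Finally, one may keep only $I^2$ in Eq.~(\ref{count}). This requires Eq.~(\ref{imkk}) alone, and the result holds for every $\alpha$ and \texttt{XMIN}. The lower bound on $W$ gives $\int\ud t\,Wt^4\ge3.7\times10^9$ TeV$^{16}$ and $\int\ud t\,Wt^5\ge6.18\times10^{10}$ TeV$^{18}$. Thus, at leading order,
\begin{equation}\label{floor}
M_D>6.0\ \mathrm{TeV}\quad(n=6),\qquad M_D>5.8\ \mathrm{TeV}\quad(n=7).
\end{equation}
The first limit matches the monojet value of 5.9 TeV, and the second improves on the monojet value of 5.2 TeV.

\section{Conclusion}\label{sec-final}

A dispersion relation without subtractions converts BH formation at any energy into a lower bound on diphoton production at the LHC. The resulting limits on $M_*$ and $\Mm$ need no cutoff on the KK sum and no model of BH evaporation. At the $n=4$ benchmark of Ref.~\cite{chh}, the limit on $M_*$ more than doubles. For $\alpha=1$, thresholds of about 15 TeV are excluded with 13 TeV data, and the limits on $M_*$ exceed the monojet and direct limits for all $n$ from 4 to 7. For $n=6$ and $\alpha=1$, the radius of a toroidal compactification must be below 1.6 fm, compared with 2.5 fm from monojet events.

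These results are conditional on assumptions (A)--(C), and they hold at leading order in the eikonal expansion and in the SM couplings. Energy loss during BH formation would weaken them. They do not cover versions of the GUP that deform SM kinematics or suppress the couplings of TeV-mass gravitons. Nor do they supersede direct searches for visibly decaying BHs with $\Mm\lesssim3M_*$. For $\alpha$ well above one the BH contribution becomes negligible, and the improvement that remains is the $n=7$ limit in Eq.~(\ref{floor}).

\appendix
\section{Verification of Equation (\ref{dom})}

Equation (\ref{dom}) holds if there is a $y_1$ such that
\begin{equation}\label{crit}
r(y)\ge C\quad\text{for }0\le y\le y_1,\qquad I(y_1)\ge H(y_1)+C .
\end{equation}
Below $y_1$ the real part of $h+f$ suffices. Above $y_1$ the imaginary part suffices, because $I$ increases and $H$ decreases. Neither condition involves $M_*$.

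By Eq.~(\ref{ffar}), the function $(L_n-1)/y$ is decreasing for $n=4$ and concave for $n=5,6,7$. Its infimum $p$ on $(0,y_1]$ is therefore found at an end point, and
\begin{equation}\label{rlow}
r(y)\ge\frac{c_b}{1+y/(4\beta^2X^2)}+c_e(1+py)\ge c_b+c_e+c_e(p-\epsilon)y,\qquad \epsilon=\frac{c_b}{4\beta^2X^2c_e}.
\end{equation}
The relevant numbers are listed in Table \ref{tab-check}. In the rows with $X>1$ one has $p>\epsilon$, so $r\ge c_b+c_e$. In the rows with $X=1$, the middle expression of Eq.~(\ref{rlow}) decreases on $[0,y_1]$, and its value at $y_1$ exceeds 1.00 for $n=4$ and 0.81 for $n=6$. The last two columns verify the second condition in Eq.~(\ref{crit}).

\begin{table}[!ht]
\centering
\small
\begin{tabular}{cc|ccc|cc}
\hline\hline
$n$ & $X$ & $y_1$ & $p$ & $\epsilon$ & $I(y_1)$ & $H(y_1)+C$\\
\hline
4 & 1 & 1.8 & $-0.241$ & -- & 1.55 & 1.52\\
5 & 4.52 & 3.4 & 0.083 & 0.055 & 0.665 & 0.649\\
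6 & 1 & 4.4 & 1.55 & -- & 0.935 & 0.917\\
6 & 2.26 & 4.6 & 1.36 & 1.34 & 0.641 & 0.602\\
6 & 3.30 & 4.6 & 1.36 & 0.41 & 0.516 & 0.459\\
6 & 4.72 & 4.6 & 1.36 & 0.14 & 0.420 & 0.406\\
6 & 9.21 & 5.4 & 0.49 & 0.015 & 0.396 & 0.310\\
7 & 4.57 & 7.0 & 1.66 & 0.42 & 0.437 & 0.272\\
\hline
\end{tabular}
\caption{\small Values used to verify Eq.~(\ref{crit}).}
\label{tab-check}
\end{table}

The three rows of Table \ref{tab-main} with $n=4$ and $X>1$ need one more step. In these rows $C=c_b+c_e\le3.24\,c_e$, $\epsilon\le0.127$, $H\le31.5\,c_e/y^2$ and $I=\pi c_ey$. Moreover $r\ge C-c_e\,d(y)$, where
\begin{equation}
d(y)=0.127\,y+1-L_4(y)
\end{equation}
is convex, with $d(0)=0$, $d(1.4)<0$ and $d(2.6)<2.58$. For $y\le1.4$ it follows that $r\ge C$. For $y\ge2.6$ one has $I\ge8.16\,c_e>H+C$. In between, $d\le2.15\,(y-1.4)$, and the inequality $x^2\ge2vx-v^2$ with $x=M_*^4(h+\mathrm{Re}\,f)$ and $v=M_*^4h+C$ gives
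\begin{equation}
M_*^8|h+f|^2-v^2\ge c_e^2\,y^2\left[\pi^2-4.3\,(y-1.4)\left(\frac{31.5}{y^4}+\frac{3.24}{y^2}\right)\right].
\end{equation}
Since $(y-1.4)/y^4<0.0385$ and $(y-1.4)/y^2<0.179$, the bracket exceeds $\pi^2-7.8>0$. This proves Eq.~(\ref{dom}) for all rows.

\end{document}
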